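# Interactive Compression: Worst-Case Redundancy and Asymptotics for IID Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many bits beyond the information cost are needed to simulate an interactive protocol with a given number of messages. Over all $r$-message protocols of information cost at most $I$, the largest optimal expected length of a simulation with error $\epsilon$ is
$$(1-\epsilon)\big(I+\sqrt{2rI}\big)\pm O\big(r\log(I/\epsilon)\big).$$
In particular, interactive Slepian–Wolf coding of a source of conditional entropy $H$ costs $H+\sqrt{2H}\pm O(\log H)$ bits in the worst case, at error $1/H$. Thus the square-root overhead in the compression scheme of Braverman and Rao is unavoidable, which answers a question of Kozachinskiy. In contrast, for $n$ independent runs of a protocol in which both parties convey information, we reduce the overhead to $O(\log n\log\log n)$. Both of our simulations use interactive spectrum slicing.

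## I. Introduction

A party observing a random variable $X$ wishes to convey it to a party observing a correlated random variable $Y$. They share public randomness and may interact, and every bit sent in either direction is counted. How far above $H=H(X|Y)$ must the expected number of bits be?

Without side information, Huffman coding comes within one bit of the entropy. With side information, Slepian and Wolf [13] showed that $H$ is the right rate for long IID blocks. For a single observation, Braverman and Rao [4] gave an interactive scheme of expected length $H+O(\sqrt H+\log(1/\epsilon))$. More generally, they simulated any $r$-message protocol of information cost $I$ with
$$I+O\big(\sqrt{rI}+r\log(r/\epsilon)\big)$$
bits. Related schemes appear in [5]. Kozachinskiy [10] improved the first bound to $H+2\sqrt H+O(\log(1/\epsilon))$ and asked whether such bounds are tight. He gave a source requiring $H+\Omega(\log(1/\epsilon))$ bits. This left open whether the square root can be replaced by a logarithm, as it can when the receiver has no side information [7].

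We settle this question, including the constant. Denoting by $L(I,r,\epsilon)$ the worst-case expected length over all sources and all $r$-message protocols of information cost at most $I$, we show that
$$L(I,r,\epsilon)=(1-\epsilon)\big(I+\sqrt{2rI}\big)\pm O\big(r\log(I/\epsilon)\big).$$
The lower bound holds for simulations with any number of rounds.

Next, we consider $n$ IID runs of a fixed protocol. The scheme of [4] has overhead $O(\sqrt n)$ here. Tyagi, Venkatakrishnan, Viswanath and Watanabe [14] sliced only the essential spectrum, which has width about $\sqrt n$, at a cost of about $n^{1/4}$ bits; see also [15]. We show that if both parties convey information, the expected length is within $O(\log n\log\log n)$ of the information cost.

Our starting point is the reconciliation protocol of Hayashi, Tyagi and Watanabe [8], which builds on spectrum slicing [6]. Neither party knows the value of $-\log \mathrm P_{X|Y}(X|Y)$. The sender therefore releases hash bits one slice at a time, and the receiver replies after each slice whether he can decode. In secret key agreement these replies are nearly free, because a string of refusals followed by one acceptance takes few values and leaks little. In our problem each reply costs a bit.

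We use this idea in three ways.

1. A random shift of the slice boundaries makes the average overshoot half a slice. Balancing overshoot against replies gives $\sqrt{2rI}$.
2. We construct a source whose slice index is memoryless and cannot be learned until the receiver can almost decode. Every protocol for it faces the same balance, which is the inspection trade-off of Barlow, Hunter and Proschan [2]. Pointer chasing in the manner of Nisan and Wigderson [12] extends this to $r$ messages. Kol and Raz [9] found a related square-root loss, also caused by the order of speaking, for noisy channels.
3. For IID runs, the receiver replaces his refusals by hash bits that he would have to send later anyway.

The next section gives the definitions. Section III states the lower bound, and Section IV presents the simulation protocol. The two are combined in Section V. Section VI treats IID observations, and the final section discusses the case that remains open. The lower bound is proved in the Appendix.

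## II. Simulation of protocols

Observations and messages take values in finite sets, and $\log$ has base 2. Alice observes $X$ and Bob observes $Y$.

An *$r$-message protocol* $\pi$ consists of the distribution of $(X,Y)$ and rules for generating $\Pi=(M_1,\dots,M_r)$. Alice sends the odd-numbered messages and Bob the even-numbered ones. Each message is a randomized function of its sender's observation and the earlier messages.

Let $P_j$ be the conditional distribution of $M_j$ given the earlier messages and the sender's observation. Let $Q_j$ be its conditional distribution given the earlier messages and the receiver's observation. Put
$$\iota_j=\log\frac{P_j(M_j)}{Q_j(M_j)},\qquad \mathrm{ic}(\pi)=\sum_{j=1}^r\iota_j .$$
By the chain rule, the *information cost* [1] of $\pi$ satisfies
$$\mathrm{IC}(\pi):=I(\Pi\wedge X|Y)+I(\Pi\wedge Y|X)=\sum_j\mathbb E\,D(P_j\|Q_j)=\mathbb E\,\mathrm{ic}(\pi).$$

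A *binary protocol* sends one bit at a time and may use public and private randomness. The public randomness and the previous bits determine whether it has ended and, if not, who speaks next. Its length is the number of bits sent.

**Definition 1.** A binary protocol is an *$\epsilon$-simulation* of $\pi$ if the parties produce outputs $\Pi_A,\Pi_B$ such that $(X,Y,\Pi_A,\Pi_B)$ is within total variation distance $\epsilon$ of $(X,Y,\Pi,\Pi)$. The infimum of the expected lengths of $\epsilon$-simulations is denoted by $L_\epsilon(\pi)$.

If $\pi$ is deterministic, this says that both outputs equal $\Pi$ with probability at least $1-\epsilon$. For $r=1$ and $M_1=X$ we obtain interactive Slepian–Wolf coding, with $\mathrm{IC}(\pi)=H(X|Y)$. In that case we write $L_\epsilon(X|Y)$.

**Definition 2.** $L(I,r,\epsilon)$ is the supremum of $L_\epsilon(\pi)$ over all $r$-message protocols with $\mathrm{IC}(\pi)\le I$.

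Until Section VI, we assume $I\ge2$, $1\le r\le I$ and $0<\epsilon<1$, and all implied constants are absolute.

## III. Lower bound on $L(I,r,\epsilon)$

**Theorem 1 (Hidden slice bound).** *There is a deterministic $r$-message protocol $\pi$ with $\mathrm{IC}(\pi)\le I$ such that, for every $\epsilon$,*
$$L_\epsilon(\pi)\ge(1-\epsilon)\big(I+\sqrt{2rI}\big)-O(r\log I).$$
*For $r=1$, its message is Alice's observation.*

We describe $\pi$ here and prove the bound in the Appendix. Put
$$B=\lceil 9I^2\rceil,\qquad \eta=\frac1{rB},\qquad \gamma=\lceil c_0\log I\rceil,$$
$$\mu=\frac Ir-\gamma-\log I-3,\qquad w=\mu+\sqrt{2\mu},$$
where $c_0$ is a large absolute constant. If $\mu<1$, then $I=O(r\log I)$ and the theorem is trivial. So assume $\mu\ge1$. Then
$$rw\le3I\le B,\qquad rw\ge I+\sqrt{2rI}-O(r\log I).\tag{1}$$

**The list source.** The side information $Y$ consists of $B+1$ lists. List $t$ has $2^{t+\gamma}$ entries, and all entries are independent and uniform on $\{0,1\}^N$. We take $N$ so large that a repeated entry occurs with probability at most $\eta$.

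Independently of $Y$, let $G$ be a positive integer with $\mathrm P(G>t)=e^{-t/\mu}$, and let $T=\min\{G,B+1\}$. Let $X$ be a uniformly chosen entry of list $T$. The variable $T$ plays the role of the slice index, and neither party observes it.

Since $\mathbb EG\le\mu+1\le I$ and $H(T)\le H(G)\le\log(e\,\mathbb EG)$,
$$H(X|Y)\le H(T)+\mathbb ET+\gamma\le I/r.\tag{2}$$

**The protocol.** For each stage $j=1,\dots,r$, take a table of independent copies $(T_{j,p},X_{j,p},Y_{j,p})$ of the list source, indexed by $p\in\{0,1\}^N$. The tables are independent, and the first has just one address $M_0$. The sender of message $j$ observes all the $X_{j,p}$, and its receiver observes all the $Y_{j,p}$. The messages are
$$M_j=X_{j,M_{j-1}}.$$
The address $M_{j-1}$ is independent of table $j$. Hence (2) bounds the information cost of each message by $I/r$, and $\mathrm{IC}(\pi)\le I$.

## IV. The simulation protocol

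### A. Formal description of the protocol

Consider one message with alphabet $\mathcal M$, for which the sender knows $P$ and the receiver knows $Q$. We use the sampling method of [4] in the Poisson form of [11].

The public randomness supplies a Poisson process of points $(m,u,\theta)$ on $\mathcal M\times(0,\infty)^2$, with intensity equal to counting measure times Lebesgue measure. Each point carries a *mark*, an independent infinite string of fair bits. Among the points with $u\le P(m)$, the sender *selects* the one with least $\theta$. Denote its first coordinate by $M$, its *slot* $\lceil\theta\rceil$ by $S$, and put
$$h=\Big\lceil\Big(\log\frac{P(M)}{Q(M)}\Big)^+\Big\rceil .$$

Fix a positive integer $\gamma$, chosen separately in each application. A point *passes test $t$* if

- its slot is $S$;
- it satisfies $u\le2^tQ(m)$;
- its mark agrees with the selected mark in the first $t+\gamma$ places.

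The receiver can perform this test once he has $S$ and these $t+\gamma$ bits.

**Lemma 2 (Slice test).** *Suppose $D(P\|Q)<\infty$. Then $M\sim P$, $\mathrm P(S>k)=e^{-k}$ and $\mathbb Eh\le D(P\|Q)+2$. The selected point passes every test $t\ge h$. Given the selected point and its mark, the probability that some other point passes test $t$ is at most $2^{-\gamma}$.*

*Proof.* The points with $u\le P(m)$ arrive at unit rate in $\theta$, with independent labels of distribution $P$. This gives the distributions of $M$ and $S$. The negative part of $\log(P(M)/Q(M))$ has mean at most $(\log e)/e<1$, which gives the bound on $\mathbb Eh$. For $t\ge h$, the selected point satisfies $u\le P(M)\le2^tQ(M)$.

Given the selected point, the others form a Poisson process of no greater intensity. The first two conditions of test $t$ define a region of measure $2^t$, and each mark agrees with probability $2^{-t-\gamma}$. The union bound completes the proof. ∎

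**Protocol 1: Simulation with shifted slices.** Fix a slice width $\Delta\in\mathbb N$. For $j=1,\dots,r$, with fresh public randomness, do the following.

1. Each party computes its distribution, $P_j$ or $Q_j$, from its own record of the earlier messages, choosing arbitrarily if it is undefined.
2. The sender selects a point, records its message, and sends $S$ in unary.
3. A public offset $\Omega$ is drawn uniformly from $\{0,\dots,\Delta-1\}$.
4. For $t=\Omega,\Omega+\Delta,\Omega+2\Delta,\dots$, the sender extends the transmitted part of the mark to $t+\gamma$ bits. If some point passes test $t$, the receiver records its message and sends ACK, which ends this step. Otherwise he sends NACK.

### B. Performance analysis of the protocol

**Theorem 3.** *Every $r$-message protocol with $\mathrm{IC}(\pi)\le I$ satisfies*
$$L_\epsilon(\pi)\le(1-\epsilon)\big(I+\sqrt{2rI}\big)+O\big(r\log(I/\epsilon)\big).$$

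*Proof.* Let $\Delta=\lceil\sqrt{2I/r}\,\rceil$, $\epsilon_0=\epsilon/I$ and $\gamma=\lceil\log(8I^2/\epsilon_0)\rceil$. Consider first the *ideal run*, in which receivers ignore every point except the selected one. It simulates $\pi$ exactly.

Each message is acknowledged no later than the first test with $t\ge h$. Given $h$, this value of $t$ has mean $h+(\Delta-1)/2$, and the number of tests up to it has mean $h/\Delta+1$. Also $\mathbb ES\le2$, and the means of the $r$ indices $h$ sum to at most $I+2r$. The expected length of the ideal run is therefore at most
$$(I+2r)\Big(1+\frac1\Delta\Big)+\frac{r(\Delta-1)}2+r(\gamma+3)\le\ell:=I+\sqrt{2rI}+r(\gamma+7).$$

The ideal run performs at most $I+3r\le4I$ tests on average, and it does not depend on the unselected points. By Lemma 2, the actual run departs from it with probability at most $4I2^{-\gamma}\le\epsilon_0/(2I)$.

Stop the actual run if it is about to exceed $2\ell/\epsilon_0$ bits. By Markov's inequality, the result is an $\epsilon_0$-simulation. Its expected length is at most
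$$\ell+\frac{2\ell}{\epsilon_0}\cdot\frac{\epsilon_0}{2I}=\ell\Big(1+\frac1I\Big).$$
Finally, use a public coin to skip the whole run with probability $\epsilon-\epsilon_0$. This gives an $\epsilon$-simulation of expected length at most $(1-\epsilon)\ell+3\ell/I$. Since $\ell/I\le\gamma+10$, the claim follows. ∎

## V. Worst-case redundancy

Theorems 1 and 3 together give the following characterization.

**Theorem 4.** *For $I\ge2$, $1\le r\le I$ and $0<\epsilon<1$,*
$$-O(r\log I)\le L(I,r,\epsilon)-(1-\epsilon)\big(I+\sqrt{2rI}\big)\le O\big(r\log(I/\epsilon)\big).$$

The square-root term dominates both remainders when $r=o(I/\log^2I)$ and $\epsilon$ is at least inverse polynomial in $I$ and bounded away from 1. For a single message we obtain the answer to the opening question.

**Corollary 5 (Interactive Slepian–Wolf coding).** *For $H\ge2$,*
$$\sup_{H(X|Y)\le H}L_\epsilon(X|Y)=(1-\epsilon)\big(H+\sqrt{2H}\big)\pm O\big(\log(H/\epsilon)\big).$$
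*At $\epsilon=1/H$, this is $H+\sqrt{2H}\pm O(\log H)$.*

## VI. Asymptotics for IID observations

Fix a protocol $\pi$, and let $\pi^n$ consist of $n$ independent runs of it. Call $\pi$ *two-sided* if $I(\Pi\wedge X|Y)>0$ and $I(\Pi\wedge Y|X)>0$. In this section, implied constants may depend on $\pi$ and on a fixed $\epsilon$.

**Theorem 6.** *Let $\pi$ be two-sided. For large $n$, there is a simulation of $\pi^n$ of worst-case length $O(n)$, which can be coupled with $\pi^n$ so that, with probability at least $1-n^{-2}$, both outputs are correct and the length is at most*
$$\mathrm{ic}(\pi^n)+O(\log n\log\log n).$$

*Proof.* Let $I_j=\mathbb E\iota_j$, let $I_*$ be the least positive $I_j$, and let $\kappa$ be an almost sure bound on all $|\iota_j|$. If $I_j=0$, then $\iota_j=0$ almost surely. Choose an odd index $j_A$ and an even index $j_B$ with positive $I_j$. Put
$$\gamma=\lceil5\log n\rceil,\qquad \rho(N)=3\kappa\sqrt{N\ln n},\qquad \beta=\frac{15r\kappa+4r}{I_*}.$$

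*Blocks.* Let $n_1=n$. As long as $n_i>4\beta^2\ln n$, define $n_{i+1}=\lceil\beta\sqrt{n_i\ln n}\,\rceil$. The numbers $z_i=n_i/(\beta^2\ln n)$ satisfy $z_{i+1}\le\frac32\sqrt{z_i}$. The sequence therefore decreases and ends at some $k=O(\log\log n)$, with $n_k=O(\log n)$.

For each level $i=2,\dots,k$, set aside two blocks $(i,A)$ and $(i,B)$ of $n_i$ runs each. The remaining $n-o(n)$ runs form the single block of level 1. Every block has size at least $\beta^2\ln n$.

A *job* is the transmission of message $j$ for all runs in one block. Each job uses its own Poisson process, with the product distributions as $P$ and $Q$. There are at most $2r$ jobs at each level.

*Schedule.* First, for $i=k,k-1,\dots,2$, execute the jobs of $(i,A)$ preceding $j_A$ and the jobs of $(i,B)$ preceding $j_B$. The senders then select the points for the next jobs of these two blocks, which we call *waiting*. Second, for $i=1,2,\dots,k$, execute all remaining jobs of level $i$ in order.

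Whenever a job of level $i<k$ is executed, its receiver is the sender of a waiting job of level $i+1$. We call that job its *escort*.

*Executing a job.* Let the job have block size $N$ and message index $j$.

1. The sender sends the slot in unary. She then extends the delivered part of the mark to
$$b=\gamma+\max\{0,\lfloor NI_j-\rho(N)\rfloor\}$$
bits. The receiver performs tests $t=0,1,\dots$ as their bits become available, and decodes at the first test passed by some point.
2. The parties then alternate. In round $s=1,2,\dots$, the receiver sends one bit and the sender sends the next bit of her mark. Until he has decoded, the receiver sends successive undelivered bits of the escort's mark, or zeros at level $k$. Afterwards he sends $W_s$, where $W$ is a fresh public string of fair bits.
3. The job ends after the first round $s\ge\gamma$ in which the receiver's last $\gamma$ bits equal $W_{s-\gamma+1},\dots,W_s$. His first $s-\gamma$ bits are then counted as delivered for the escort, if there is one.

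The order of speaking is determined by the transcript and the public randomness. We stop the whole simulation if it reaches $(r\kappa+1)n$ bits.

*Failure events.* Couple $\pi^n$ to the ideal sequence of selected points. For a job, let $\Lambda$ be the sum of $\iota_j$ over its block, so that $h=\lceil\Lambda^+\rceil\le\kappa n+1$. Let $s^*$ be the number of rounds the receiver needs before decoding. We exclude four events for each job.

- $|\Lambda-NI_j|>\rho(N)$. By Hoeffding's inequality, this has probability at most $2n^{-9/2}$.
- The slot exceeds $3\ln n+1$. This has probability at most $n^{-3}$.
- An unselected point passes a test $t\le h$. By Lemma 2, this has probability at most $(\kappa n+2)2^{-\gamma}$.
- The job ends within the first $s^*$ rounds. The receiver's bits in these rounds are independent of $W$, and $s^*\le h$. This has probability at most $(\kappa n+1)2^{-\gamma}$.

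Over all jobs, the total probability is at most $n^{-2}$ for large $n$. Assume that none of these events occurs.

*Correctness and length.* Each job ends in a round $s$ with $s^*<s\le s^*+\gamma$. So its message is decoded correctly, and the $s-\gamma\le s^*$ bits counted for the escort are true mark bits. Moreover,
$$b\le h+\gamma,\qquad s^*\le h+\gamma-b\le2\rho(N)+2 .$$
By the choice of $\beta$, the total number of bits delivered for a waiting job of level $i+1$ is at most
$$2r\big(2\rho(n_i)+2\big)\le n_{i+1}I_*-\rho(n_{i+1}).$$
This does not exceed that job's own value of $b$, so none of these bits is superfluous.

Each job thus receives at most $h+2\gamma$ mark bits in total. Its remaining cost consists of the slot and the receiver's uncounted bits. The latter number $\gamma$ at levels below $k$, and at most $2\rho(n_k)+2+\gamma=O(\log n)$ at level $k$.

Finally, $\Lambda\ge0$. This is clear if $I_j=0$, and otherwise $N\ge\beta^2\ln n$ gives $NI_j\ge\rho(N)$. Hence $h\le\Lambda+1$. Summing over the jobs bounds the length by $\mathrm{ic}(\pi^n)+O(k\log n)$, which is below the stopping limit for large $n$. ∎

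**Corollary 7.** *If $\pi$ is two-sided, then*
$$n\,\mathrm{IC}(\pi)-o(1)\le L_{n^{-2}}(\pi^n)\le n\,\mathrm{IC}(\pi)+O(\log n\log\log n).$$
*If also $V=\mathrm{Var}[\mathrm{ic}(\pi)]>0$, then for fixed $\epsilon\in(0,1)$ there is an $\epsilon$-simulation of worst-case length at most*
$$n\,\mathrm{IC}(\pi)+\sqrt{nV}\,\Phi^{-1}(1-\epsilon)+O(\log n\log\log n),$$
*where $\Phi$ is the standard Gaussian distribution function.*

*Proof.* The first upper bound follows by taking expectations in Theorem 6, since the exceptional event contributes $O(1/n)$. The second follows by truncating the simulation and applying the Berry–Esseen theorem.

For the lower bound, each transmitted bit adds at most one to the information cost of a simulation. By data processing, its expected length is at least
$$I(\Pi_B\wedge X^n|Y^n)+I(\Pi_A\wedge Y^n|X^n).$$
The alphabets have size $2^{O(n)}$ and the simulation error is $n^{-2}$. Continuity of entropy shows that this sum is $n\,\mathrm{IC}(\pi)-o(1)$. ∎

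The $\sqrt n$ term in the worst-case length was identified in [14]. What is new here is the remainder.

## VII. Discussion: Are acknowledgments costly for a single IID source?

The square-root term in Theorem 4 arises because the receiver has nothing useful to send while he waits to decode. Theorem 6 removes it by giving him something useful to send.

This leaves plain Slepian–Wolf coding of $(X^n,Y^n)$, which is not two-sided. Slicing its essential spectrum gives an overhead of about $n^{1/4}$. Our lower bound does not apply to it, because the proof needs the slice index to remain hidden until just before decoding. For an IID source, a structured hash might reveal the index earlier. We prove neither that $n^{1/4}$ is necessary in this case nor that it can be improved.

## Appendix

We use the parameters of Section III. Put
$$a=\ln\frac{2^{2B+3}(B+1)}\eta,\qquad \nu=\frac{B+1+\ln(1/\eta)}{\eta^2}.$$
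The quantities $B$, $1/\eta$, $a$ and $\nu$ are bounded by fixed powers of $I$. We can therefore choose $c_0$ so that
$$\sqrt{2(B+1)a2^{-\gamma}}+(B+1)a2^{-\gamma}\le\eta,\qquad \nu2^{-\gamma}\le\eta.\tag{3}$$

### A. The cost of a checking schedule

Consider a finite run of a binary protocol and an integer $t\ge1$. Let $\tau(t)$ be the node reached just after Alice's $t$th bit. If she sends fewer than $t$ bits, let $\tau(t)$ be the final leaf and say that the run *fails*. Let $\sigma(t)$ be the first node at or after $\tau(t)$ that is a leaf or belongs to Bob. Denote its depth by $C(t)$, and put
$$f(t)=C(t)+w\,\mathbf 1\{\text{the run fails at }t\}.$$

**Lemma 8.** *For every fixed run, $\mathbb Ef(G)\ge w-1$.*

*Proof.* Let $d_1,\dots,d_s$ be the lengths of Alice's maximal strings of consecutive bits. Put $c_l=d_1+\dots+d_l$ and $c_0'=0$, and write $c_{l-1}'=c_{l-1}$ for $l\ge2$. Successive strings are separated by at least one bit of Bob, so
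$$C(t)\ge\sum_{l:\,c'_{l-1}<t}(d_l+1)-1 .$$
The inequality $1/(1-e^{-x})\ge1/x+1/2$ for $x>0$ gives, for every $d\ge1$,
$$\frac{d+1}{1-e^{-d/\mu}}\ge\mu+\frac\mu d+\frac d2\ge w .$$
Let $D$ be the total number of Alice's bits. Then
$$\mathbb EC(G)+1\ge\sum_l(d_l+1)e^{-c'_{l-1}/\mu}\ge w\sum_l\big(e^{-c'_{l-1}/\mu}-e^{-c_l/\mu}\big)=w\big(1-e^{-D/\mu}\big).$$
The run fails at $G$ with probability $e^{-D/\mu}$, which proves the claim. ∎

### B. One stage

Consider the following game on the list source $(T,X,Y)$. Bob first announces, free of charge, one of at most $2^{B+1}$ labels. The parties then run a binary protocol of depth at most $B$, which may depend on the label. They may use public and private coins independent of $(T,X,Y)$.

**Lemma 9.** *In every such game:*

*(a) $\mathbb Ef(T)\ge w-5$.*

*(b) Any set of at most $\nu$ strings determined by the public coins, $Y$, the label and $\tau(T)$ contains $X$ with probability at most $2\eta$.*

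*Proof.* Fix all coins. For fixed $y$ and $t$, only Alice's bits can vary with $x$, so $\tau(t)$ has at most $2^t$ possible values.

For (b), the union of the corresponding sets has size at most $2^t\nu$. If list $t$ has no repetitions, $X$ is uniform on its $2^{t+\gamma}$ entries. The required probability is therefore at most $\nu2^{-\gamma}+\eta\le2\eta$.

For (a), the value $f(t)$ is determined by $\tau(t)$ and the number of further consecutive bits sent by Alice. For fixed $y$ and $t$, these two quantities partition $\{0,1\}^N$ into at most $2^t(B+1)$ classes.

Each class is specified by a label, a node $v$ and an integer $d\le B$. It consists of the strings $x$ for which Alice's bits agree with the path to $v$ and she then sends exactly $d$ consecutive bits. All classes thus belong to a family $\mathcal A$ that does not depend on $y$, with $|\mathcal A|\le2^{2B+2}(B+1)$.

Let $\lambda$ be the uniform distribution on $\{0,1\}^N$, and let $\lambda_t$ be the empirical distribution of list $t$. By Bernstein's inequality [3] and the union bound, with probability at least $1-\eta$ over $Y$,
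$$|\lambda_t(A)-\lambda(A)|\le\sqrt{2a\lambda(A)2^{-t-\gamma}}+a2^{-t-\gamma}\qquad\text{for all }A\in\mathcal A .$$
Sum this over the classes. By the Cauchy–Schwarz inequality and (3), the sum is at most $\eta$.

Given $T=t$ and $Y$, the distribution of $X$ is $\lambda_t$. Also $0\le f\le2B$. Replacing $X$ by a uniform string independent of $(T,Y)$ therefore changes $\mathbb Ef(T)$ by at most $4B\eta\le4$.

After this replacement the run is independent of $T$. Since the run has at most $B$ bits, $f(t)$ is constant for $t\ge B+1$, and we may replace $T$ by $G$. Lemma 8 now gives (a). ∎

### C. Proof of Theorem 1

We first show that every deterministic binary protocol of depth at most $B$ that simulates $\pi$ with error probability $e$ satisfies
$$\mathbb E[\text{length}]\ge rw(1-e)-19r.\tag{4}$$

*Dividing the run into stages.* Write $(T_j,X_j,Y_j)$ for the entry of table $j$ at address $M_{j-1}$, so that $M_j=X_j$. Let $\sigma_0$ be the root. Starting at $\sigma_{j-1}$, apply the definitions of Appendix A with $t=T_j$ and with the sender of message $j$ in the role of Alice. This defines nodes $\tau_j,\sigma_j$, a failure event $\mathcal F_j$, and the number $C_j$ of bits from $\sigma_{j-1}$ to $\sigma_j$. The length of the run is at least $\sum_jC_j$.

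Let $Z_j$ consist of all tables other than table $j$, together with all the $Y_{j,p}$. It determines the earlier messages, the indices $T_1,\dots,T_{j-1}$, and the entire observation of the receiver of message $j$. Let $Z_j^-$ be $Z_j$ with the entry $Y_j$ omitted. Then $Y_j$ is independent of $Z_j^-$.

Define $\delta_j$ as the expected total variation distance between the conditional distribution of $(T_j,X_j)$ given $(Z_j,\sigma_{j-1})$ and its distribution given $Y_j$ alone. Clearly $\delta_1=0$.

*Each stage is close to a one-stage game.* Given $Z_j$, the pairs $(T_{j,p},X_{j,p})$ are independent across $p$. Conditioning further on $\sigma_{j-1}=v$ imposes only that the sender's bits agree with the path to $v$. The sender does not observe $Y_j$. Hence, given $Z_j$, $v$ and $(T_j,X_j)$, the distribution of the other entries of her table depends only on $(Z_j^-,v,X_j)$.

Now modify the experiment. Draw $(Z_j,\sigma_{j-1})$ as before, but draw $(T_j,X_j)$ afresh given $Y_j$. Let the sender draw the rest of her table from the conditional distribution just described, choosing arbitrarily if it is undefined. Then continue the protocol from $\sigma_{j-1}$.

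The modified experiment is within total variation distance $\delta_j$ of the original one. It is a game of Appendix B, with public coins $Z_j^-$ and label $\sigma_{j-1}$. Lemma 9 therefore implies, in the original experiment, that
$$\mathbb EC_j+w\,\mathrm P(\mathcal F_j)\ge w-5-2B\delta_j,\tag{5}$$
and that
$$\mathrm P(M_j\in\mathcal L)\le2\eta+\delta_j\tag{6}$$
for every set $\mathcal L$ of size at most $\nu$ determined by $(Z_j,\tau_j)$.

*Bounding $\delta_{j+1}$.* Condition on $Z_{j+1}$ and $\sigma_j$. The pairs $(T_{j+1,p},X_{j+1,p})$ then have their product prior, given the $Y_{j+1,p}$, restricted to one event: the bits of the sender of message $j+1$ must agree with the path to $\sigma_j$. Let $q$ be the prior probability of this event. Let $d(p)$ be the total variation distance between the prior and posterior distributions of the pair at address $p$. Then
$$\delta_{j+1}=\mathbb E\,d(M_j).$$

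This sender is silent between $\tau_j$ and $\sigma_j$. The rest of his observation, and all the $Y_{j+1,p}$, are included in $Z_j$. Thus $q$ and the function $d(\cdot)$ are determined by $(Z_j,\tau_j)$.

The posterior has divergence $\ln(1/q)$ nats from the prior. Superadditivity of divergence with respect to a product distribution, together with Pinsker's inequality, gives
$$\sum_pd(p)^2\le\tfrac12\ln(1/q).$$
Moreover, $q$ is the conditional probability of the realized node $\sigma_j$ given $Z_{j+1}$. There are fewer than $2^{B+1}$ nodes, so $\mathrm P(q<\eta2^{-B-1})\le\eta$.

Let $\mathcal L=\{p:d(p)>\eta\}$ when $q\ge\eta2^{-B-1}$, and let $\mathcal L$ be empty otherwise. Then $|\mathcal L|\le\nu$, and (6) yields
$$\delta_{j+1}\le\eta+\eta+\mathrm P(M_j\in\mathcal L)\le\delta_j+4\eta .$$
Consequently, $\delta_j\le4r\eta=4/B$ for every $j$.

*Bounding the failure probability.* On $\mathcal F_j$, the node $\tau_j$ is the final leaf. The receiver's estimate of $M_j$ is then determined by $(Z_j,\tau_j)$. Applying (6) to this single estimate gives
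$$\mathrm P(\mathcal F_j)\le e+2\eta+\delta_j\le e+6/B .$$
Substituting in (5) and using $w\le B$, we obtain $\mathbb EC_j\ge w(1-e)-19$. Summing over $j$ proves (4).

*Removing the restrictions.* Inequality (4) is linear in the length and the error probability. By averaging over the coins, it also holds for randomized protocols of depth at most $B$.

Consider any $\epsilon$-simulation, with expected length $\ell$. If $\ell\ge rw$, the theorem follows from (1). Otherwise, truncate the simulation at $B$ bits. This does not increase its length, and it increases its error probability by at most $rw/B$. Hence
$$\ell\ge(1-\epsilon)rw-\frac{(rw)^2}B-19r\ge(1-\epsilon)rw-19r-1 .$$
Together with (1), this proves Theorem 1. ∎

## References

[1] B. Barak, M. Braverman, X. Chen and A. Rao, "How to compress interactive communication," *SIAM J. Comput.*, 2013.

[2] R. E. Barlow, L. C. Hunter and F. Proschan, "Optimum checking procedures," *J. SIAM*, 1963.

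[3] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*. Oxford University Press, 2013.

[4] M. Braverman and A. Rao, "Information equals amortized communication," *IEEE Trans. Inf. Theory*, 2014.

[5] J. Brody, H. Buhrman, M. Koucký, B. Loff, F. Speelman and N. Vereshchagin, "Towards a reverse Newman's theorem in interactive information complexity," *Algorithmica*, 2016.

[6] T. S. Han, *Information-Spectrum Methods in Information Theory*. Springer, 2003.

[7] P. Harsha, R. Jain, D. McAllester and J. Radhakrishnan, "The communication complexity of correlation," *IEEE Trans. Inf. Theory*, 2010.

[8] M. Hayashi, H. Tyagi and S. Watanabe, "Secret key agreement: General capacity and second-order asymptotics," arXiv:1411.0735.

[9] G. Kol and R. Raz, "Interactive channel capacity," *Proc. STOC*, 2013.

[10] A. Kozachinskiy, "On Slepian–Wolf theorem with interaction," arXiv:1506.00617.

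[11] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, 2018.

[12] N. Nisan and A. Wigderson, "Rounds in communication complexity revisited," *SIAM J. Comput.*, 1993.

[13] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, 1973.

[14] H. Tyagi, S. Venkatakrishnan, P. Viswanath and S. Watanabe, "Information complexity density and simulation of protocols," arXiv:1504.05666.

[15] H. Tyagi, P. Viswanath and S. Watanabe, "Interactive communication for data exchange," *IEEE Trans. Inf. Theory*, 2018.
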